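# The statistical price of relative fairness improvement in regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimax framework of Chzhen and Schreuder, in which an estimator must, with high probability, be at most $\alpha$ times as unfair as the regression function. Their bounds locate the minimax risk up to a constant factor, and this factor also multiplies the risk of the best constrained predictor. We determine the excess over that risk. In every model with known feature distributions and for every $\alpha$, the problem is equivalent, up to absolute constants, to three simpler ones: unconstrained regression, exactly fair regression, and bounding the unfairness from below. In the linear model with group-dependent bias we find the order of the excess risk in all parameters, and its exact leading constant, without knowledge of the noise level. For unknown feature distributions we give a post-processing method that needs no density assumption, prove that it is minimax optimal above an unfairness threshold, and show that consistency is impossible when the unfairness is too small.

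**Keywords:** algorithmic fairness, Demographic Parity, excess risk, minimax analysis, confidence bounds.

## 1. Introduction

A fairness requirement concerns the behaviour of a predictor on the population, while the statistician only sees a sample. An estimator therefore pays twice: for the constraint itself, and for having to meet a constraint that it cannot evaluate.

Chzhen and Schreuder (2022), cited below as [CS], computed the first cost exactly for a Wasserstein relaxation of Demographic Parity. In a linear model they also found the total cost up to a constant factor. The first cost does not decrease with the sample size, so a result of this form leaves the second one undetermined. The second cost is the subject of this paper.

***Notation.*** We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\asymp B$ if also $B\lesssim A$. The letters $c,C$ denote positive absolute constants. Weights $w_1,\dots,w_K>0$ summing to one are fixed, with $K\ge2$. For a family $V=(V_s)_{s\le K}$ of functions on $(0,1)$ we put
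$$\bar V=\sum_sw_sV_s,\qquad \|V\|^2=\sum_sw_s\int V_s^2,\qquad \|V\|_1=\sum_sw_s\int|V_s|.$$
The standard normal distribution function is $\Phi$, and $z_t=\Phi^{-1}(1-e^{-t})$.

## 2. Problem statement and contributions

The data are triples $(X,S,Y)\in\mathbb R^p\times\{1,\dots,K\}\times\mathbb R$, with regression function $f^*(x,s)=\mathbb E[Y\mid X=x,S=s]$. Let $\mu_s$ be the law of $X$ given $S=s$. We call $(\mu_s)_s$ the *design*. Predictors belong to the Hilbert space $\mathbb H$ with norm $\|f\|^2=\sum_sw_s\int f(x,s)^2\,d\mu_s(x)$, and their risk is $\mathcal R(f)=\|f-f^*\|^2$.

**Assumption 2.1.** The measures $\mu_s$ have no atoms, and $f^*\in\mathbb H$.

This is weaker than the standing assumption of [CS], which excludes atoms in the law of $f^*(X,s)$.

### 2.1 Regression with a relative fairness constraint

Let $Q^f_s$ be the quantile function of $f(X,s)$ for $X\sim\mu_s$, and let $D^f_s=Q^f_s-\bar Q^f$. The unfairness measure of [CS] is
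$$\mathcal U(f)=\min_\nu\sum_sw_s\mathsf W_2^2\big(\mathrm{Law}(f(X,S)\mid S=s),\nu\big)=\|D^f\|^2 .$$
We call $f$ *fair* if $\mathcal U(f)=0$. Throughout,
$$\mathsf d(f)=\mathcal U^{1/2}(f),\qquad d=\mathsf d(f^*),\qquad a=\sqrt\alpha,\qquad \alpha\in[0,1].$$

The $\alpha$-relative improvement ($\alpha$-RI) constraint is $\mathcal U(f)\le\alpha\,\mathcal U(f^*)$. By [CS, Lemma 4.5], the least risk under it is $(1-a)^2d^2$. We study
$$\mathcal E_\alpha(f)=\mathcal R(f)-(1-a)^2d^2. \tag{Excess risk}$$
Below, $e^{-t}$ is the allowed probability of failure, and $t\ge3$.

### 2.2 Contributions

The generic lower bound of [CS, Theorem 5.3] states that the constraint forces a risk of at least the maximum of $(1-a)^2d^2$ and the unconstrained minimax rate. It gives no information on $\mathcal E_\alpha$ once the first of these is the larger. We replace it by matching bounds on $\mathcal E_\alpha$.

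***Arbitrary models with known design.*** Theorem 5.1 shows that the attainable excess risks are, up to the factors $2$ and $32$, the attainable values of
$$a\,\mathcal R(\hat g)+(1-a)\,\mathcal E_0(\hat h)+2a(1-a)\,d\,(d-\hat\lambda)+a^2(d-\hat\lambda)^2 .$$
Here $\hat g$ is any estimator, $\hat h$ is a fair estimator, and $\hat\lambda$ is a lower confidence bound for $d$. Theorem 5.2 evaluates the contribution of $\hat\lambda$ for bounded classes. It adds only a parametric term, of order $a(1-a)d\sqrt{t/n}$.

***Linear model.*** When $\mathcal U(f^*)=u$, the minimax excess risk has order
$$\Psi_{\rm lin}(u,\sigma)=\frac{\sigma^2(p+t)}n+a\,\min\Big\{u,\ \frac{\sigma^2(K+t)}n+(1-a)\,\sigma\sqrt{\frac{ut}n}\Big\}.$$
For $0<\alpha<1$ and large $n$ it is equivalent to $4z_t\,a(1-a)\,\sigma\sqrt{u/n}$.

Theorem 6.4 of [CS] needs $\sigma$ to be known, and bounds the excess by a multiple of
$$\frac{\sigma^2(p+K+t)}n+(1-a)\,\sigma\sqrt{\frac{u(p+K+t)}n}.$$
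We remove $p$ and $K$ from the slow term, gain a factor $\sqrt\alpha$, adapt to $\sigma$, and prove that the result is optimal.

***Unknown design.*** Suppose that $Y\in[0,1]$ and that a predictor within distance $\delta$ of $f^*$ is available. Let $\epsilon=\sqrt{(2K+t)/n}$. For $u\ge100(\epsilon+\delta^2)$ we attain, with no regularity assumption, the excess risk
$$\Psi_{\rm post}(u)=\delta^2+(1-a)\,\delta\sqrt u+(1-a)^2\min\Big\{1,\ \frac{\epsilon}{\alpha^{1/4}}+\frac{\epsilon^2}{\alpha u}\Big\},$$
where the minimum is $1$ if $\alpha=0$. We prove a matching lower bound for equal weights. For $u\le c(\delta^2+\sqrt{t/n})$, no estimator that meets the constraint is consistent.

## 3. Prior and related works

The optimal fair predictor was identified by Le Gouic, Loubes and Rigollet (2020) and by Chzhen et al. (2020). The $\alpha$-RI constraint, its oracle and the notion of a valid estimator are due to [CS]. That paper leaves open adaptation to the noise level, high-confidence improvement in other models, and the optimality of post-processing.

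Later minimax results for regression mostly concern $\alpha=0$, with fairness required only asymptotically. Fukuchi and Sakuma (2023) treat a linear model with group-dependent slopes. Fukuchi (2025) treats general classes, assuming bi-Lipschitz transport maps and a Poincaré inequality. For relaxed constraints, Wang, Zhang and Wong (2026) give plug-in rates under an absolute Wasserstein tolerance. Generali Lince et al. (2026) carry the relaxation of [CS] over to counterfactual fairness, and prove a lower bound for estimating the exactly fair predictor. We know of no earlier matching bounds for $\mathcal E_\alpha$ with $0<\alpha<1$.

In classification, an $n^{-1/2}$ cost of an active fairness constraint appears in Zeng, Cheng and Dobriban (2024) and in Hou and Zhang (2024). Our term $a(1-a)d\sqrt{t/n}$ is its counterpart.

We borrow several techniques.

- The minimax formulation around a given predictor is that of Balakrishnan, Kennedy and Wasserman (2023).
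- Two-point lower bounds for confidence statements follow Low (1997), and calibration on a held-out sample follows Robins and van der Vaart (2006).
- Laws with a gap in their support are the standard hard case for $\mathsf W_2$ (Bobkov and Ledoux, 2019). Generali Lince et al. (2026) also use them.
- Perturbations by random signs are a classical device of Ingster.

## 4. The excess risk on the population level

We first record the projection onto fair predictors, with ties broken so that atoms cause no difficulty. Fix a Borel injection $\iota:\mathbb R^p\to[0,1]$. Given $f$, write $x'\preceq_sx$ if $(f(x',s),\iota(x'))$ is lexicographically at most $(f(x,s),\iota(x))$. Define
$$\mathsf r_s(x)=\mu_s\{x':x'\preceq_sx\},\qquad \Pi f(x,s)=\bar Q^f(\mathsf r_s(x)).$$

**Lemma 4.1.** Under $\mu_s$, the rank $\mathsf r_s$ is uniform and $f(\cdot,s)=Q^f_s\circ\mathsf r_s$ almost everywhere. The predictor $\Pi f$ is a nearest fair predictor to $f$, and $\|f-\Pi f\|=\mathsf d(f)$.

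*Proof.* On each level set of $f(\cdot,s)$ with positive mass, $\iota(X)$ has a continuous law. Hence $\mathsf r_s(X)$ is the distributional transform of $f(X,s)$, which has the two stated properties (Rüschendorf, 2009). It follows that $\Pi f$ is fair and $\|f-\Pi f\|=\|D^f\|$. For any fair $h$, we have $\|f-h\|\ge\|Q^f-Q^h\|\ge\|D^f\|$. ∎

Thus $\mathsf d$ is the distance to the set $\mathcal C$ of fair predictors, and it is $1$-Lipschitz. In particular $\mathsf d(f)\le a\lambda$ with $\lambda\le d$ implies $\mathcal E_\alpha(f)\ge\Gamma(\lambda)$, where
$$\Gamma(\lambda)=(d-a\lambda)^2-(1-a)^2d^2=2a(1-a)\,d\,\Delta+a^2\Delta^2,\qquad \Delta=d-\lambda. \tag{1}$$
For $0\le\lambda\le d$ we have $\Gamma(\lambda)\ge a\Delta^2$, because $d\ge\Delta$.

### 4.1 A geometric lemma

The next result uses only the existence of nearest points in $\mathcal C$, which is not convex. For $g\in\mathbb H$, $h\in\mathcal C$ and $\lambda\ge0$, let
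$$\mathsf S(g,h,\lambda)=a\,\mathcal R(g)+(1-a)\,\mathcal E_0(h)+\Gamma(\lambda).$$
We also combine the three objects into one predictor, without using $f^*$:
$$T(g,h,\lambda)=k+a\lambda v,\qquad k=\begin{cases}\Pi g&\text{if }a>\frac12\text{ and }\|g-h\|>(2-a)\,\mathsf d(g),\\ h&\text{otherwise.}\end{cases}$$
Here $v=(g-k)/\|g-k\|$, and $v\equiv1$ if $g=k$.

**Lemma 4.2 (Splitting and merging).** Let $0<\alpha\le1$.

(i) Given $f$, put $h=\Pi f$, $g=h+(f-h)/a$ and $\lambda=\mathsf d(f)/a$. Then
$$\mathcal E_\alpha(f)=a\,\mathcal R(g)+(1-a)\,\mathcal E_0(h)+a(1-a)(d^2-\lambda^2). \tag{2}$$
If $f$ satisfies the $\alpha$-RI constraint, then $\lambda\le d$ and $\mathsf S(g,h,\lambda)\le2\,\mathcal E_\alpha(f)$.

(ii) If $h\in\mathcal C$ and $0\le\lambda\le d$, then $f=T(g,h,\lambda)$ satisfies the $\alpha$-RI constraint, and $\mathcal E_\alpha(f)\le32\,\mathsf S(g,h,\lambda)$.

*Proof.* (i) We have $f=ag+(1-a)h$ and $\|g-h\|=\lambda$. Therefore
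$$\mathcal R(f)=a\mathcal R(g)+(1-a)\mathcal R(h)-a(1-a)\lambda^2,$$
which is (2). When $\lambda\le d$, all three terms of (2) are non-negative, and $\Gamma(\lambda)\le\mathcal E_\alpha(f)$ by (1).

(ii) The constraint holds because $\mathsf d(f)\le\|f-k\|=a\lambda$.

Put $\rho=\|g-f^*\|$ and $L=\|f^*-k\|=d+y$, so that $y\ge0$ and $\mathcal E_0(k)=2dy+y^2$. Let $\phi$ be the angle between $f^*-k$ and $v$. The ray $\mathbb R_+v$ contains $g-k$, so
$$\rho^2\ge L^2\big(1-(\cos\phi)_+^2\big)\ge\tfrac12L^2(1-\cos\phi). \tag{3}$$
As $\lambda\le L$, this gives
$$\mathcal R(f)=(L-a\lambda)^2+2a\lambda L(1-\cos\phi)\le(L-a\lambda)^2+4a\rho^2 .$$
Next,
$$(L-a\lambda)^2=(d-a\lambda)^2+(1-a)\mathcal E_0(k)+ay^2+2ay\Delta,$$
and $2ay\Delta\le ay^2+\Gamma(\lambda)$. Hence
$$\mathcal E_\alpha(f)\le2\Gamma(\lambda)+(1-a)\mathcal E_0(k)+2ay^2+4a\rho^2. \tag{4}$$
We distinguish three cases.

**Case 1:** $a\le\frac12$. Then $k=h$ and $2ay^2\le2(1-a)\mathcal E_0(h)$.

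**Case 2:** $a>\frac12$ and $\|g-h\|\le(2-a)\mathsf d(g)$. Then $k=h$ and $d+y\le(2-a)(d+\rho)+\rho$, so $y\le(1-a)d+\frac52\rho$. Multiplying by $y$ and using Young's inequality gives
$$y^2\le2(1-a)dy+7\rho^2\le(1-a)\mathcal E_0(h)+7\rho^2 .$$

**Case 3:** $a>\frac12$ and $\|g-h\|>(2-a)\mathsf d(g)$. Then $k=\Pi g$, so $L\le\mathsf d(g)+\rho$ and $y\le2\rho$. If $(1-a)\mathsf d(g)\ge2\rho$, then $\|f^*-h\|\ge\|g-h\|-\rho\ge L$, and so $\mathcal E_0(k)\le\mathcal E_0(h)$. Otherwise
$$(1-a)\mathcal E_0(k)\le2y(1-a)(\mathsf d(g)+\rho)\le10\rho^2\le20a\rho^2 .$$

In every case, (4) is at most $2\Gamma(\lambda)+3(1-a)\mathcal E_0(h)+32a\rho^2$. ∎

## 5. Minimax setup

Let $\mathcal P$ be a set of laws of the sample. As in [CS], an estimator is *valid* if it satisfies the $\alpha$-RI constraint with probability at least $1-e^{-t}$ under every $P\in\mathcal P$. Write $\mathsf q_P(W)=\inf\{r:P(W>r)\le e^{-t}\}$. For $\mathcal P'\subset\mathcal P$, the minimax excess risk is
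$$\mathfrak M_\alpha(\mathcal P')=\inf_{\hat f\text{ valid on }\mathcal P}\ \sup_{P\in\mathcal P'}\ \mathsf q_P\big(\mathcal E_\alpha(\hat f)\big).$$

### 5.1 Generic two-sided bound

**Theorem 5.1 (Equivalence).** Let $\mathcal P$ be any model whose elements share one design. Let $0<\alpha\le1$ and $0<\gamma<1$. For a function $r:\mathcal P\to[0,\infty)$, consider two statements.

- $\mathrm A(r)$: some estimator $\hat f$ satisfies, for all $P\in\mathcal P$,
$$P\big(\mathcal U(\hat f)\le\alpha\,\mathcal U(f^*),\ \mathcal E_\alpha(\hat f)\le r(P)\big)\ge1-\gamma.$$
- $\mathrm B(r)$: some statistics $\hat g\in\mathbb H$, $\hat h\in\mathcal C$ and $\hat\lambda\ge0$ satisfy, for all $P\in\mathcal P$,
$$P\big(\hat\lambda\le d,\ \mathsf S(\hat g,\hat h,\hat\lambda)\le r(P)\big)\ge1-\gamma.$$

Then $\mathrm A(r)$ implies $\mathrm B(2r)$, and $\mathrm B(r)$ implies $\mathrm A(32r)$.

*Proof.* The maps in Lemma 4.2 are measurable, and they depend on $P$ only through the design. Apply the lemma to each realisation of the sample. ∎

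The rate $r$ may depend on $P$ in any way, and neither the sample size nor the confidence level changes. The first implication also gives lower bounds when the design is unknown, by restriction to one design.

In particular, the generic lower bound of [CS] is attained whenever the design is known. Indeed, on the event $\|\hat g-f^*\|\le\delta$, the triple $(\hat g,\Pi\hat g,(\mathsf d(\hat g)-\delta)_+)$ has $\mathsf S\lesssim\delta^2+(1-a)\delta d$.

For bounded classes the confidence bound can be eliminated. Let $\mathcal F$ be a class of functions bounded by $B$, and let $u=\sup_{\mathcal F}\mathcal U$. Suppose that the design is known and that we observe $n$ i.i.d. triples with $\mathbb P(S=s)=w_s$ and $Y=f^*(X,S)+\xi$. Here $f^*\in\mathcal F$, and $\xi\sim\mathcal N(0,\sigma^2)$ is independent of $(X,S)$. Write $\mathfrak M_\alpha(n,t)$ for the minimax excess risk over this model. Write $\mathfrak R(n,t)=\inf_{\hat g}\sup_P\mathsf q_P(\mathcal R(\hat g))$ for the unconstrained minimax risk.

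**Theorem 5.2 (Bounded classes).** Let $n$ be even, $3\le t\le cn$ and $0<\alpha\le1$. Then
$$\mathfrak M_\alpha(n,t)\lesssim a\,\mathfrak R(\tfrac n2,t+2)+(1-a)\,\mathfrak M_0(\tfrac n2,t+2)+a(1-a)\min\Big\{u,(\sigma+B)\sqrt{\tfrac{ut}n}\Big\}.$$
If $\mathcal F$ contains the segment from $f$ to $\Pi f$ for some $f$ with $\mathcal U(f)\ge u/2$, then also
$$\mathfrak M_\alpha(n,t)\gtrsim a\,\mathfrak R(n,t-1)+(1-a)\,\mathfrak M_0(n,t-1)+a(1-a)\min\Big\{u,\sigma\sqrt{\tfrac{ut}n}\Big\}.$$

The segment may, for instance, consist of functions that are constant in each group. The first two terms mirror the oracle formula $f^*_\alpha=af^*+(1-a)\Pi f^*$ of [CS]. The third has no population analogue, and it vanishes at both ends of the range of $\alpha$.

## 6. Application to the linear model with systematic bias

Group $s$ supplies $n_s\ge1$ independent observations of
$$Y=\langle X,\beta^*\rangle+b^*_s+\xi,\qquad X\sim\mathcal N(0,\Sigma),\quad\xi\sim\mathcal N(0,\sigma^2),$$
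with $X$ and $\xi$ independent. We set $n=\sum_sn_s$ and $w_s=n_s/n$. The model $\mathcal P$ allows all $\beta^*$, $b^*$, $\Sigma\succ0$ and $\sigma>0$. Let $\mathcal P_{u,\sigma}$ be the part with $\mathcal U(f^*)=u$ and noise level $\sigma$.

Equip $\mathbb R^K$ with the norm $\|b\|^2=\sum_sw_sb_s^2$, and write $\bar b=\sum_sw_sb_s$. The centred bias $\theta=b^*-\bar b^*\mathbf 1$ has norm $d$.

### 6.1 Upper bound

Let $(\hat\beta,\hat b)$ be the least-squares estimator and RSS its residual sum of squares. Let $\hat m=\sum_sw_s\hat b_s$, $Z=\hat b-\hat m\mathbf 1$ and $\nu=n-p-K$. For a parameter $\ell\in[t+3,\nu/16]$, define
$$q_j=j+2\sqrt{j\ell}+2\ell,\qquad \underline\nu=\nu-2\sqrt{\nu\ell},\qquad z=\Phi^{-1}(1-e^{-t}+6e^{-\ell}).$$
The estimator is given by
$$\hat\varepsilon^2=\frac{\mathrm{RSS}}{n\underline\nu}\Big(1+\frac{q_p}{\underline\nu}\Big),\qquad \hat\lambda=\Big(\sqrt{(\|Z\|^2-\hat\varepsilon^2q_K)_+}-z\hat\varepsilon\Big)_+,$$
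$$\hat f(x,s)=\langle x,\hat\beta\rangle+\hat m+a\hat\lambda\,Z_s/\|Z\| .$$
It uses neither $\sigma$ nor $\Sigma$.

**Theorem 6.1 (Fairness and excess risk upper bound).** Let $n\ge\max\{2(p+K),64t\}$ and $\alpha\in[0,1]$. The estimator $\hat f$ is valid. With $\ell=t+3$, for all $u,\sigma$ and all $P\in\mathcal P_{u,\sigma}$,
$$\mathsf q_P(\mathcal E_\alpha(\hat f))\lesssim\Psi_{\rm lin}(u,\sigma).$$
With $\ell=\log n$, if $n\to\infty$ and $p+K=o(\sqrt n)$ while $t$, $\sigma$, $u>0$ and $\alpha\in(0,1)$ are fixed, then uniformly on $\mathcal P_{u,\sigma}$,
$$\mathsf q_P(\mathcal E_\alpha(\hat f))\le(4z_t+o(1))\,a(1-a)\,\sigma\sqrt{u/n}.$$

### 6.2 Lower bound

**Theorem 6.2.** Let $\alpha\in[0,1]$, with no condition on $n$.

(i) Every valid estimator satisfies, at every $P\in\mathcal P$,
$$\mathsf q_P\big(\mathcal R^{1/2}(\hat f)\big)\ge(1-a)\,d+a\min\Big\{d,\frac{2z_t\sigma}{\sqrt n}\Big\}.$$

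(ii) For all $u\ge0$ and $\sigma>0$, we have $\mathfrak M_\alpha(\mathcal P_{u,\sigma})\gtrsim\Psi_{\rm lin}(u,\sigma)$.

Squaring (i) and comparing with Theorem 6.1 gives the following.

**Corollary 6.3.** If $n\ge\max\{2(p+K),64t\}$, then $\mathfrak M_\alpha(\mathcal P_{u,\sigma})\asymp\Psi_{\rm lin}(u,\sigma)$. In the asymptotic regime of Theorem 6.1,
$$\mathfrak M_\alpha(\mathcal P_{u,\sigma})\sim4z_t\sqrt\alpha\,(1-\sqrt\alpha)\,\sigma\sqrt{u/n}.$$

For fixed dimensions and $u>0$, the excess risk therefore has order $1/n$ when $\alpha\in\{0,1\}$, and order $n^{-1/2}$ for every $\alpha$ in between.

## 7. Post-processing with unknown design

Let $g$ be a given predictor with values in $[0,1]$, for example one trained on separate data. Let $\delta>0$ be a known bound on its error. The model $\mathcal P(g,\delta)$ contains all distributions that satisfy Assumption 2.1, $Y\in[0,1]$ and $\|g-f^*\|\le\delta$. Group $s$ supplies $n_s\ge w_sn$ independent observations, and $\epsilon=\sqrt{(2K+t)/n}$.

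### 7.1 The algorithm

Let $\hat Q_s$ be the empirical quantile function of $g(\cdot,s)$ in group $s$, and let $\hat U=\|\hat Q-\bar{\hat Q}\|^2$. Let $\hat{\mathsf r}_s(x)$ be the fraction of the features in group $s$ that are $\preceq_sx$, for the order defined by $g$.

If $\alpha=0$ or $\hat U<40(\epsilon+\delta^2)$, output $\hat f\equiv\frac12$. Otherwise set
$$\underline u=\frac{\hat U}2,\qquad \tilde a=a\Big(1-\frac\delta{\sqrt{\underline u}}\Big),\qquad \eta=\frac\epsilon{\sqrt{\tilde a}}+\frac{\epsilon^2}{\tilde a^2\underline u},\qquad \tau=\Big(\tilde a-\frac{10(1-\tilde a)\eta}{\underline u}\Big)_+,$$
and output
$$\hat f(x,s)=\tau g(x,s)+(1-\tau)H(\hat{\mathsf r}_s(x)),\qquad H(v)=\frac1{2\eta}\int_v^{v+2\eta}\bar{\hat Q}(y\wedge1)\,dy .$$

Labels are not used. Smoothing the barycenter at scale $\eta$ costs about $\eta$ in risk. In return, the squared error caused by estimating the ranks is at most $\epsilon^2/\eta$.

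**Theorem 7.1 (Fairness and excess risk guarantee).** The estimator $\hat f$ is valid on $\mathcal P(g,\delta)$. If $u=\mathcal U(f^*)\ge100(\epsilon+\delta^2)$, then $\mathsf q_P(\mathcal E_\alpha(\hat f))\lesssim\Psi_{\rm post}(u)$.

The fairness guarantee concerns the realised predictor. The guarantee of [CS, Theorem 7.2] instead averages over the sample.

### 7.2 Lower bound

**Theorem 7.2.** Let $w_s=1/K$ and $n_s=n/K$, and let $g(x,s)=x_1$ on $[0,1]^2$. Let $\alpha\in[0,1]$ and $0<u\le1/200$. Let $\mathcal P_u$ be the part of $\mathcal P(g,\delta)$ on which $u\le\mathcal U(f^*)\le2u$. Estimators may use the labels.

(i) If $u\ge100(\epsilon+\delta^2)$, then $\mathfrak M_\alpha(\mathcal P_u)\asymp\Psi_{\rm post}(u)$.

(ii) If $u\le\max\{\delta^2/4,\ \sqrt{t/n}/80\}$, then $\mathfrak M_\alpha(\mathcal P_u)\ge1/100$.

Both statements remain true if the model is restricted to regression functions with non-atomic group-wise laws.

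In this model the generic lower bound of [CS] is at most of order $\delta^2+u$. Part (ii) shows that it can be arbitrarily far from the truth when the design is unknown.

## 8. Conclusion

With known design, the excess risk under the $\alpha$-RI constraint reduces to three simpler problems in every model. In the linear model we obtained its order in all parameters and its leading constant. With unknown design, the two regimes of Theorem 7.2 meet up to a constant factor when $K\lesssim t$. When $K\gg t$, we have not determined the rate for $\sqrt{t/n}\ll u\ll\sqrt{K/n}$. We also do not know the optimal constants in Theorem 5.1.

# Supplementary material

## Appendix A. Reminder

We use the following published facts.

- **(F1)** For every event $A$, $P(A)+P'(A^c)\ge\frac12e^{-\mathrm{KL}(P,P')}$ (Tsybakov, 2009, Chapter 2). If $\mathrm{KL}\le t/4$ and $t\ge3$, the right side exceeds $4e^{-t}$.
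- **(F2)** Each of the events $\chi^2_j>j+2\sqrt{j\ell}+2\ell$ and $\chi_j^2<j-2\sqrt{j\ell}$ has probability at most $e^{-\ell}$ (Laurent and Massart, 2000).
- **(F3)** Let $W$ be a standard $p\times p$ Wishart matrix with $N\ge p$ degrees of freedom, and let $\zeta$ be an independent standard Gaussian vector. Then $\zeta^\top W^{-1}\zeta$ is distributed as $\chi^2_p/\chi^2_{N-p+1}$ (Muirhead, 1982, Section 3.2).
- **(F4)** The empirical distribution function $G$ of $N$ i.i.d. uniform variables satisfies $\mathbb P(\|G-\mathrm{id}\|_\infty>y)\le2e^{-2Ny^2}$ (Massart, 1990).
- **(F5)** From $N$ i.i.d. variables with variance at most $V$, a median of means estimates the mean within $C\sqrt{Vt/N}$ with probability at least $1-e^{-t}$, for $1\le t\le cN$ (Lugosi and Mendelson, 2019).

The next lemma is a form of Assouad's lemma. We write $\mathrm{Ham}$ for the Hamming distance.

**Lemma A.1.** Let $t\ge3$, and let $(P_\omega)_{\omega\in\{\pm1\}^m}$ satisfy
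$$\mathrm{KL}(P_\omega,P_{\omega'})\le\frac{m\vee t}{4m}\,\mathrm{Ham}(\omega,\omega').$$
Let $A_\omega$ be events with $A_\omega\cap A_{\omega'}=\emptyset$ whenever $\mathrm{Ham}(\omega,\omega')\ge m/8$. Then $P_\omega(A_\omega)<1-2e^{-t}$ for some $\omega$.

*Proof.* If $t\ge m$, apply (F1) to $\omega$ and $-\omega$.

If $t<m$, Pinsker's inequality shows that neighbouring laws are within $\frac12$ in total variation. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) then gives $\max_\omega\mathbb E_\omega\mathrm{Ham}(\hat\omega,\omega)\ge m/4$ for every estimator $\hat\omega$. Take for $\hat\omega$ the first index whose event occurs, and any index if there is none. If the conclusion failed, every expectation would be at most $m/8+2e^{-3}m<m/4$. ∎

In applications, $A_\omega$ is the event that, under $P_\omega$, the estimator meets the constraint and has excess risk at most a given $E$. If these events are disjoint as required, the minimax excess risk is at least $E$.

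## Appendix B. Proof of Theorem 5.2

***Upper bound.*** Fix $r_1>\mathfrak R(n/2,t+2)$ and $r_0>\mathfrak M_0(n/2,t+2)$. The first half of the sample gives estimators $\hat g$ and $\hat h$ such that
$$\mathcal R(\hat g)\le r_1,\qquad\mathcal E_0(\hat h)\le r_0$$
with probability at least $1-3e^{-t-2}$. By clipping $\hat g$ and projecting $\hat h$, we may assume that $|\hat g|\le B$ and $\hat h\in\mathcal C$.

Let $v$ be the unit vector in the direction of $\hat g-\hat h$, with $v\equiv1$ if they coincide. Put
$$A=\langle f^*-\hat h,v\rangle=\|\hat g-\hat h\|+\mathbb E\big[(Y-\hat g(X,S))\,v(X,S)\big].$$
The variable under the expectation has variance at most $\sigma^2+4B^2$. By (F5), the second half of the sample gives $\hat A$ with
$$|\hat A-A|\le\rho:=C(\sigma+B)\sqrt{t/n},$$
except with probability $e^{-t-2}$. All these events hold together with probability at least $1-e^{-t}$, and we work on their intersection. Define
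$$\hat\lambda=\max\Big\{\big((\hat A-\rho)_+^2-r_0\big)_+^{1/2},\ \mathsf d(\hat g)-\sqrt{r_1}\Big\}.$$

Since $A_+^2\le\mathcal R(\hat h)\le d^2+r_0$ and $\mathsf d$ is $1$-Lipschitz, we have $0\le d-\hat\lambda\le2\sqrt{r_1}$.

The first inequality of (3) gives $A_+^2\ge\mathcal R(\hat h)-r_1\ge d^2-r_1$. Hence
$$(\hat A-\rho)_+^2\ge\big(A_+\wedge d-2\rho\big)_+^2\ge d^2-r_1-4\rho d .$$
It follows that $d^2-\hat\lambda^2\le r_0+r_1+\min\{u,4\rho\sqrt u\}$. By (1),
$$\Gamma(\hat\lambda)\le2a(1-a)(d^2-\hat\lambda^2)+4ar_1 .$$
Apply Lemma 4.2(ii), and let $r_0$ and $r_1$ decrease to their infima.

***Lower bound.*** Let $\hat f$ be valid, with $\mathsf q_P(\mathcal E_\alpha(\hat f))\le r$ for all $P$. With probability at least $1-2e^{-t}\ge1-e^{-(t-1)}$, the three terms of (2) are non-negative and sum to at most $r$. Therefore $r\ge a\mathfrak R(n,t-1)$ and $r\ge(1-a)\mathfrak M_0(n,t-1)$.

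For the last term we may assume $u>0$. Let $f^*=f$ be the end of the segment in the statement. Put
$$\Delta=\min\{d,\sigma\sqrt{t/(2n)}\},\qquad f'=f-\frac\Delta d(f-\Pi f)\in\mathcal F .$$
Then $\mathsf d(f')\le d-\Delta$, and the divergence between the two laws is $n\Delta^2/(2\sigma^2)\le t/4$. The event $\{\mathsf d(\hat f)\le a(d-\Delta)\}$ has probability at least $1-e^{-t}$ under $f'$. By (F1), it has probability greater than $e^{-t}$ under $f$. Hence $r\ge\Gamma(d-\Delta)\ge2a(1-a)d\Delta$. ∎

## Appendix C. Proofs for Section 6

### C.1 Proof of Theorem 6.1

***Distribution of the statistics.*** The pair $(\hat\beta,\mathrm{RSS})$ depends only on the data centred within groups. These are independent of the group means $(\bar X_s,\bar\xi_s)$. We have $\mathrm{RSS}\sim\sigma^2\chi^2_\nu$, and by (F3),
$$N:=\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2^2\sim\sigma^2\chi^2_p/\chi^2_{\nu+1}.$$
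Since $\hat b_s-b^*_s=\bar\xi_s-\langle\bar X_s,\hat\beta-\beta^*\rangle$, we can write
$$\hat b=b^*+\varepsilon G,\qquad\varepsilon^2=(\sigma^2+N)/n,$$
where $G$ is a standard Gaussian vector of the weighted space $\mathbb R^K$. Let $G_0$ and $G_1$ be its coordinates along $\mathbf 1$ and $\theta/d$. If $d=0$, use any centred unit vector in place of $\theta/d$.

By (F2), the following event $\Omega$ has probability at least $1-6e^{-\ell}$:
$$\underline\nu\le\mathrm{RSS}/\sigma^2\le q_\nu,\qquad N\le\sigma^2q_p/\underline\nu,\qquad\|G\|^2\le q_K,\qquad G_0^2+G_1^2\le q_2 .$$
On $\Omega$,
$$\varepsilon\le\hat\varepsilon\le\kappa\sigma/\sqrt n,\qquad\kappa^2:=(q_\nu/\underline\nu)(1+q_p/\underline\nu).$$
We have $\kappa\lesssim1$, because $\ell\le\nu/16$ and $p\le n/2\le\nu$. The choice $\ell=t+3$ is admissible, since $\nu\ge32t$. Also $1-\Phi(z)\ge e^{-t}/2$, so $0\le z\le\sqrt{2t}\le\sqrt{q_K}$.

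Let $A=d+\varepsilon G_1$ be the coordinate of $Z$ along $\theta/d$. Then
$$A_+^2\le\|Z\|^2\le A_+^2+\varepsilon^2\|G\|^2. \tag{5}$$

***Validity.*** On $\Omega$, (5) gives
$$\hat\lambda\le(A_+-z\hat\varepsilon)_+\le d+\varepsilon(G_1-z)_+. \tag{6}$$
The group-wise laws of $\hat f$ are translates of one another, so $\mathcal U(\hat f)=\alpha\hat\lambda^2$. The constraint thus holds on $\Omega\cap\{G_1\le z\}$, which has probability at least $1-e^{-t}$.

***Risk.*** We work on $\Omega\cap\{G_1\ge-z\}$, which also has probability at least $1-e^{-t}$. Let $\Delta=d-\hat\lambda$, and let $\phi$ be the angle between $Z$ and $\theta$. Then
$$\mathcal E_\alpha(\hat f)=N+\varepsilon^2G_0^2+\Gamma(\hat\lambda)+2a\hat\lambda d(1-\cos\phi).$$

If $\hat\lambda\le2d$, the argument of (3) bounds the last term by $8a\min\{d^2,\hat\varepsilon^2q_K\}$. If $\hat\lambda>2d$, then (6) gives $d<\varepsilon|G_1|$ and $\hat\lambda\le2\varepsilon|G_1|$, so the last term is at most $8\varepsilon^2q_2$.

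If $\Delta\le0$, then $\Gamma(\hat\lambda)\le\Delta^2\le\varepsilon^2q_2$ by (6). If $\Delta>0$, we claim that
$$\Delta\le2z\hat\varepsilon+2\hat\varepsilon^2q_K/d .$$
This is clear when $d\le2z\hat\varepsilon$. Otherwise $A\ge d-z\hat\varepsilon\ge d/2$, and the claim follows from (5) and the inequality $\sqrt{(A^2-y)_+}\ge A-y/A$ for $y\ge0$.

Since $\Delta\le d$, the claim gives $\Delta^2\le2z\hat\varepsilon\Delta+2\hat\varepsilon^2q_K$, and hence $\Delta^2\le8\hat\varepsilon^2q_K$. Therefore
$$\Gamma(\hat\lambda)\le a\min\big\{2d^2,\ 4(1-a)z\hat\varepsilon d+12\hat\varepsilon^2q_K\big\}.$$

Collecting the terms,
$$\mathcal E_\alpha(\hat f)\le C\frac{\sigma^2(p+\ell)}n+a\min\Big\{10u,\ 4(1-a)z\kappa\sigma\sqrt{\frac un}+C\frac{\sigma^2(K+\ell)}n\Big\}.$$
The choice $\ell=t+3$ gives the first bound. For $\ell=\log n$ we have $z\to z_t$ and $\kappa\to1$, and the other terms are $o(n^{-1/2})$. ∎

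### C.2 Proof of Theorem 6.2

(i) We may assume $d>0$. Take $0\le\Delta\le d$ with $\Delta<2z_t\sigma/\sqrt n$. Let $P'$ be obtained from $P$ by replacing $b^*$ with $b^*-\Delta\theta/d$. Its unfairness is $(d-\Delta)^2$, so the event $A=\{\mathsf d(\hat f)\le a(d-\Delta)\}$ has $P'(A)\ge\Phi(z_t)$.

The two laws differ by a deterministic shift of the response vector, of Euclidean length $\sqrt n\Delta$. The Neyman–Pearson lemma gives
$$P(A)\ge\Phi(z_t-\sqrt n\Delta/\sigma)>e^{-t}.$$
On $A$, the risk under $P$ satisfies $\mathcal R^{1/2}(\hat f)\ge(1-a)d+a\Delta$. Take the supremum over $\Delta$.

(ii) Since $z_t\asymp\sqrt t$, part (i) and (1) give
$$\mathfrak M_\alpha(\mathcal P_{u,\sigma})\gtrsim a\min\Big\{u,\frac{\sigma^2t}n+(1-a)\sigma\sqrt{\frac{ut}n}\Big\}. \tag{7}$$

For the other terms take $\Sigma=I_p$. Given any predictor $f$, let $\bar f(x)=\sum_sw_sf(x,s)$ and $\vartheta_s=\int D^f_s$. Thus $\vartheta$ is the centred vector of group means, and $\|\vartheta\|\le\mathsf d(f)$. All groups have the same design, so
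$$\mathcal R(f)\ge\|\bar f-\bar f^*\|^2+\|\vartheta-\theta\|^2 .$$
If $f$ meets the constraint, then $\vartheta=a\eta$ with $\|\eta\|\le d$, where we take $\eta=0$ if $a=0$. The computation that led to (2) then gives
$$\mathcal E_\alpha(f)\ge\|\bar f-\bar f^*\|^2+a\|\eta-\theta\|^2. \tag{8}$$

The divergence between two laws with the same $\Sigma$ and $\sigma$ is $n/(2\sigma^2)$ times the squared distance between their regression functions. We apply Lemma A.1 twice.

*First family.* Fix $\theta$ with $\|\theta\|^2=u$. Let $m=p+1$ and $(\beta^*,\bar b^*)=\rho\omega$, with $\rho^2=\sigma^2(m\vee t)/(8mn)$. At Hamming distance at least $m/8$, the functions $\bar f^*$ are at squared distance at least $m\rho^2/2$. By (8), no predictor is feasible with excess below $m\rho^2/8$ under both laws. Hence $\mathfrak M_\alpha\gtrsim\sigma^2(p+t)/n$.

*Second family.* If $K\ge3$, let $m=K-2$, and let $e_0,\dots,e_m$ be orthonormal centred vectors. Take $\beta^*=0$, $\bar b^*=0$ and
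$$\theta=\sqrt{u-m\rho^2}\,e_0+\rho\sum_{j=1}^m\omega_je_j,\qquad\rho^2=\min\Big\{\frac um,\frac{\sigma^2(m\vee t)}{8mn}\Big\}.$$
The second term of (8) gives in the same way $\mathfrak M_\alpha\gtrsim a\min\{u,\sigma^2K/n\}$. For $K=2$ this bound follows from (7).

Adding the three bounds completes the proof. ∎

## Appendix D. Proofs for Section 7

### D.1 Proof of Theorem 7.1

The case $\alpha=0$ is trivial, so let $\alpha>0$.

***A good event.*** Let $\mathsf r_s$ be the population ranks defined by $g$. Let $G_s$ be the empirical distribution function of their values on the sample, and $\kappa_s=\|G_s-\mathrm{id}\|_\infty$. Then $\hat{\mathsf r}_s=G_s\circ\mathsf r_s$ almost everywhere, and $\int|\hat Q_s-Q^g_s|\le\kappa_s$.

Integrating (F4) gives $\mathbb Ee^{n_s\kappa_s^2}\le3$. By independence and Markov's inequality, with probability at least $1-e^{-t}$,
$$\sum_sw_s\kappa_s^2\le\epsilon^2,\qquad\text{and hence}\qquad\sum_sw_s\kappa_s\le\epsilon .$$
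We work on this event.

Write $U_g=\mathcal U(g)$. The function $(y-y')^2$ is $2$-Lipschitz in each argument on $[0,1]$. Since $U_g$ is the minimum of $\|Q^g-q\|^2$ over functions $q$ with values in $[0,1]$, and likewise for $\hat U$, we get $|\hat U-U_g|\le2\epsilon$.

If $u\ge100(\epsilon+\delta^2)$, then $U_g\ge0.81u$, so the constant output is not used. The constant output is always fair. We may therefore assume that $\underline u\ge20(\epsilon+\delta^2)$. Then
$$\underline u\le U_g\le3\underline u,\qquad u\le4\underline u,\qquad\tfrac34a\le\tilde a\le a,\qquad\tilde a\,\mathsf d(g)\le a(\mathsf d(g)-\delta)\le ad .$$

With $\rho=10\eta/\underline u$, we also have
$$1-\tau\le(1-\tilde a)(1+\rho\wedge1). \tag{9}$$
Indeed, $1-\tau\le(1-\tilde a)(1+\rho)$ always holds. If $\tilde a\le\frac12$, then $1-\tau\le2(1-\tilde a)$. If $\tilde a>\frac12$, then $\eta\le2\epsilon$ and so $\rho\le1$.

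***The smoothed barycenter.*** The function $H$ is non-decreasing, takes values in $[0,1]$, and is $1/(2\eta)$-Lipschitz. Shifting a monotone function with values in $[0,1]$ by $y$ changes it by at most $y$ in $L^1$. Hence $\int|H-\bar{\hat Q}|\le\eta\wedge1$.

Put $J_s=H\circ G_s-H$. The same two properties give $\int|J_s|\le2\kappa_s$ and $\|J_s\|_\infty\le\kappa_s/(2\eta)$. Therefore
$$\|J\|_1\le2\epsilon,\qquad\|J\|^2\le\epsilon^2/\eta .$$

***Validity.*** Compare $\hat f$ with the fair predictor $(\tau\bar Q^g+(1-\tau)H)\circ\mathsf r_s$. Since $|D^g_s|\le1$,
$$\mathcal U(\hat f)\le\|\tau D^g+(1-\tau)J\|^2\le\tau^2U_g+4\tau(1-\tau)\epsilon+(1-\tau)^2\epsilon^2/\eta .$$
If $\tau=0$, this equals $\epsilon^2/\eta\le\tilde a^2\underline u$. If $\tau>0$, we use $\epsilon\le\eta$, $\epsilon^2/\eta\le\tilde a\eta$ and (9). The last two terms then sum to at most
$$5\tilde a(1-\tau)\eta\le10\tilde a(1-\tilde a)\eta=\tilde a(\tilde a-\tau)\underline u\le(\tilde a^2-\tau^2)U_g .$$
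In both cases $\mathcal U(\hat f)\le\tilde a^2U_g\le\alpha d^2$.

***Risk.*** Let $\zeta=\eta\wedge1$, so that $\epsilon\le\zeta$. The Lipschitz property of the square gives
$$\|H\circ\hat{\mathsf r}-g\|^2\le U_g+2\|\bar Q^g-H-J\|_1\le U_g+8\zeta .$$
We have $(\rho\wedge1)U_g\le30\zeta$, so (9) yields
$$\|\hat f-g\|^2\le(1-\tilde a)^2(U_g+C\zeta).$$
Now $1-\tilde a=1-a+a\delta/\sqrt{\underline u}$, and $a^2\zeta\lesssim\epsilon+\epsilon^2/\underline u\lesssim\underline u$. Together with $\mathsf d(g)\le\sqrt u+\delta$, this gives
$$\mathcal R^{1/2}(\hat f)\le C\delta+(1-a)\sqrt{u+C\zeta}.$$
Square this inequality, and use $\zeta\lesssim\min\{1,\epsilon\alpha^{-1/4}+\epsilon^2/(\alpha u)\}$. ∎

### D.2 Proof of Theorem 7.2

The upper bound in (i) is Theorem 7.1. For the lower bounds we may assume that predictors take values in $[0,1]$, since clipping increases neither risk nor unfairness.

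Call the first $m=\lfloor K/2\rfloor$ groups *active*. Their total weight is $\bar w\in[\frac13,\frac12]$. Put $c_w=\bar w(1-\bar w)\ge\frac29$ and $u'=3u/2$. In every distribution below, $X_2$ is uniform and independent of $X_1$, and $Y$ is Bernoulli with mean $f^*(X,S)$.

For $\omega\in\{\pm1\}^M$, cut $[0,1]$ into $2M$ equal cells. Let $\chi_\omega$ equal $\omega_j$ on cell $2j-1$ and $-\omega_j$ on cell $2j$.

***Part (i): the terms involving $\delta$.*** Let $X_1=\frac12$ in active groups. In the other groups let $X_1=\frac12\pm v$ with equal probabilities, where $v=\delta+\sqrt{u'/c_w}<\frac12$. Let
$$f^*(x,s)=x_1+\delta\chi_\omega(x_2)\mathbf 1\{s\le m\}.$$
Then $d^2=u'$, $\|f^*-g\|^2=\bar w\delta^2$ and $\mathsf d(g)\ge d+\delta/3$.

Draw $\omega$ uniformly. We can write $\langle\hat f-g,f^*-g\rangle=\sum_j\omega_jc_j$, where $c_j$ depends only on the data and $|c_j|\le1/M$. Given the data, all but at most $n$ of the signs are independent and uniform. The second moment of the sum is thus at most $n^2/M^2+1/M$.

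For large $M$, there is therefore an $\omega$ under which the sum is at most $\bar w\delta^2/2$ with probability at least $\frac12$. If the constraint also holds, then
$$\mathcal R(\hat f)\ge\|\hat f-g\|^2\ge(\mathsf d(g)-ad)^2\ge\big((1-a)d+\delta/3\big)^2 .$$
For a valid estimator this has probability at least $\frac12-e^{-t}>e^{-t}$. Hence $\mathfrak M_\alpha\gtrsim\delta^2+(1-a)\delta\sqrt u$.

***Part (i): the term involving $\epsilon$.*** Let $\gamma=\epsilon/16$, $\omega\in\{\pm1\}^m$ and $f^*=g$. In group $s$, let $X_1=b_s+I/2$ with $I\sim\mathrm{Bernoulli}(\pi_s)$, where
$$(b_s,\pi_s)=\big(\sqrt{u'/c_w},\ \tfrac12+\omega_s\gamma\big)\ \text{ if }s\le m,\qquad(b_s,\pi_s)=\big(0,\tfrac12\big)\ \text{ otherwise.}$$
Write $Q^*$ and $D^*$ for the families associated with $f^*$, so that $Q_s^*=b_s+\frac12\mathbf 1_{(1-\pi_s,1)}$.

We have $|d-\sqrt{u'}|\le\sqrt\gamma/2$, so $u<d^2<2u$. Each differing sign contributes at most $17\gamma^2n/K\le(m\vee t)/(4m)$ to the divergence.

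By Lemma A.1, it suffices to prove the following claim. Suppose that $\omega$ and $\omega'$ differ on a set $\Lambda$ of at least $m/8$ groups. Suppose that one predictor $f$ meets the constraint with excess risk at most $E$ under both. Then
$$E\gtrsim(1-a)^2\min\Big\{1,\frac\gamma{\sqrt a}+\frac{\gamma^2}{\alpha u}\Big\}. \tag{10}$$
The proof uses the fact that the law of $f(X,s)$ given $I$ does not depend on $\omega$.

*Step 1: $f$ is close to the oracle.* Work under either of the two laws. Let $\psi_s$ be the quantile function of $f(X,s)$ given $I=0$, rescaled to $(0,1-\pi_s)$, followed by the one given $I=1$, rescaled to $(1-\pi_s,1)$.

The function $Q_s^f$ is the increasing rearrangement of $\psi_s$. It is at most $\psi_s$ on the first interval and at least $\psi_s$ on the second. Consequently,
$$\int(\psi_s-Q^*_s)^2-\int(Q^f_s-Q^*_s)^2=\int_{1-\pi_s}^1(Q_s^f-\psi_s)=\tfrac12\int|Q^f_s-\psi_s| .$$
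Also $\mathcal R(f)=\|\psi-Q^*\|^2$, and
$$\|D^f-D^*\|^2-(1-a)^2d^2=\tfrac1a\|D^f-aD^*\|^2+\tfrac{1-a}a\big(\alpha d^2-\|D^f\|^2\big).$$
The last term is non-negative by the constraint. Hence
$$E\ge\tfrac12\|Q^f-\psi\|_1+\|\bar Q^f-\bar Q^*\|^2+\tfrac1a\|D^f-aD^*\|^2. \tag{11}$$
If $a=0$, then $D^f=0$ and the last term of (11) is read as zero.

Let $O_s=aQ^*_s+(1-a)\bar Q^*$ be the quantile function of the oracle. Since $|Q^f_s-\psi_s|\le1$, (11) gives $\|\psi-O\|^2\le4E$.

*Step 2: choice of a group.* Write $\partial$ for the difference between a quantity under $\omega$ and under $\omega'$. The family $\partial Q^f$ vanishes outside $\Lambda$, whose weight is at most $\frac12$. By the Cauchy–Schwarz inequality, $\|\partial Q^f\|^2\le2\|\partial D^f\|^2$.

The constraint gives $\|\partial D^f\|\le2a\sqrt{2u}$. From (11) and $\|\partial D^*\|\le\sqrt\gamma$, we get $\|\partial D^f\|\le2\sqrt{aE}+a\sqrt\gamma$. The weight of $\Lambda$ is at least $1/24$. Averaging over $\Lambda$ therefore gives a group $s\in\Lambda$ with
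$$\int(\psi_s-O_s)^2\lesssim E\ \text{ under both laws},\qquad\int(\partial Q^f_s)^2\lesssim\min\{\alpha u,\ a(E+\gamma)\}. \tag{12}$$

*Step 3: $E\gtrsim(1-a)^2\gamma$.* The standard deviation of $f(X,s)$ given $I=0$ is the same under both laws. By (12), it is within $C\sqrt E$ of the standard deviation of $O_s$ on $(0,1-\pi_s)$.

When $\pi_s=\frac12+\gamma$, the function $O_s$ is constant on that interval. When $\pi_s=\frac12-\gamma$, the interval is $(0,\frac12+\gamma)$. There $O_s$ is non-decreasing, and the inactive groups give it a jump of at least $(1-a)/4$ at $\frac12$. Its standard deviation is then at least $c(1-a)\sqrt\gamma$. This proves the bound.

*Step 4: a small risk forces sensitivity to $\pi_s$.* Under both laws, $O_s$ equals the same constant $o$ on $(0,\frac12-\gamma)$, and equals $o+\frac12$ on $(\frac12+\gamma,1)$. By (12) and Chebyshev's inequality, in group $s$,
$$\mathbb P\big(|f-o-I/2|\ge\tfrac16\big)\le\varrho:=CE+2\gamma .$$
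If $\varrho>\frac1{10}$, then $E\gtrsim1$ and (10) holds. So assume $\varrho\le\frac1{10}$.

Let $\varphi(y)$ be $y-o$ clipped to $[\frac16,\frac13]$. Then
$$\mathbb E[\varphi(f)\mid I=1]-\mathbb E[\varphi(f)\mid I=0]\ge\tfrac16(1-3\varrho)\ge\tfrac1{12}.$$
The two values of $\pi_s$ differ by $2\gamma$, so $\big|\int\partial\varphi(Q^f_s)\big|\ge\gamma/6$.

Under both laws, $\varphi(Q^f_s)$ equals $\frac16$ below $\frac12-\gamma-\varrho$, and equals $\frac13$ above $\frac12+\gamma+\varrho$. The integrand therefore vanishes outside an interval of length $2(\gamma+\varrho)$. The Cauchy–Schwarz inequality and (12) give
$$\gamma^2\lesssim(E+\gamma)\min\{\alpha u,\ a(E+\gamma)\}.$$
This is impossible if $\alpha=0$. If $\alpha>0$, it gives $E+\gamma\gtrsim\gamma/\sqrt a+\gamma^2/(\alpha u)$. Step 3 gives $E\gtrsim(1-a)^2(E+\gamma)$, and (10) follows.

***Part (ii).*** Let $X_1=\frac14+I/2$, with $I\sim\mathrm{Bernoulli}(\pi_s)$ in group $s$. Let $P_0$ have $\pi_s=\frac12$ for all $s$ and $f^*=g$. Define the event
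$$\mathcal N=\{\text{in every active group, the law of }\hat f(X,s)\text{ given }I\text{ does not depend on }I\}.$$
We first show that $P_0(\mathcal N)\ge1-2e^{-t}$ for every valid estimator.

For small $\kappa>0$, define $P_\kappa$ as follows. In each active group take $\pi_s=\frac12+\kappa$, and lower $f^*$ from $\frac34$ to $\frac14$ on a subset of $\{I=1\}$ of mass $\kappa$. Both $P_0$ and $P_\kappa$ belong to the model, and both have $\mathcal U(f^*)=0$. Their total variation distance tends to $0$ with $\kappa$.

So, with $P_0$-probability at least $1-2e^{-t}-o(1)$, the predictor $\hat f$ is fair under both designs. Group $K$ is the same in the two designs. The law of $\hat f$ in each active group is then unaffected by the change of $\pi_s$, which implies $\mathcal N$. Letting $\kappa\to0$ proves the bound.

Next we find a law $P$ with $\mathcal U(f^*)=u'$ and $P(\mathcal N)>e^{-t}$.

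- If $u\le\sqrt{t/n}/80$, take $f^*=g$, and $\pi_s=\frac12+\gamma$ in active groups, with $\gamma=4u'/c_w\le27u$. Then $\mathrm{KL}(P,P_0)\le2n\gamma^2\le t/4$, and (F1) gives $P(\mathcal N)>2e^{-t}$.
- If $u\le\delta^2/4$, keep the design of $P_0$ and take $f^*=g+\sqrt{u'/c_w}\,\chi_\omega(x_2)\mathbf 1\{s\le m\}$. Then $\|f^*-g\|^2\le3u<\delta^2$. The uniform mixture over $\omega$ agrees with $P_0$ unless two observations fall in the same pair of cells, which has probability at most $n^2/M$. For large $M$, some $\omega$ has $P(\mathcal N)>e^{-t}$.

In both cases $\mathbb E[f^*\mid I,S=s]=\frac14+I/2$ and $|\pi_s-\frac12|\le0.135$. On $\mathcal N$, the conditional mean of $\hat f$ given $I$ is constant in each active group. Hence
$$\mathcal R(\hat f)\ge\bar w\,\pi_1(1-\pi_1)/4\ge0.019 .$$
Subtracting $(1-a)^2u'\le0.0075$ gives $\mathcal E_\alpha(\hat f)\ge1/100$.

***Non-atomic regression functions.*** In any distribution used above, replace $f^*$ by $f^*+\varsigma x_2$. For small $\varsigma>0$, the new regression function has non-atomic group-wise laws. The new distribution stays in $\mathcal P(g,\delta)$, and it stays in $\mathcal P_u$ if the original one was there.

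As $\varsigma\to0$, the law of the sample converges in total variation, while $d$ and $\mathcal R^{1/2}$ change by at most $\varsigma$. Validity and risk guarantees on the restricted model therefore pass to the distributions used above, and the same lower bounds follow. ∎
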